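# Higher-Rank Numerical Ranges and Compression Problems in II₁ Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact scalar compressions of operators in a factor of type II₁. For a single operator, we compute the supremum of the traces of the projections that compress it to a given scalar. For $m$ self-adjoint operators, we prove that a common scalar compression exists on a projection of any trace less than $1/(m+1)$. This constant is optimal.

## 1. Introduction

This paper carries the theory of higher-rank numerical ranges from matrices to II₁ factors, where rank is a continuous parameter. Let $\mathcal M$ be any II₁ factor, with tracial state $\tau$. For $T_1,\dots,T_m\in\mathcal M$ and $0<t\le1$, put
$$
\Lambda_t(T_1,\dots,T_m)=\{\lambda\in\mathbb C^m:\ PT_iP=\lambda_iP\ \ \forall i,\ \text{for some projection }P\in\mathcal M\text{ with }\tau(P)=t\}.
$$

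The matrix version $\Lambda_k$, with $P$ of rank $k$, is due to Choi, Kribs and Życzkowski [1]. Their main theorem gives $\Lambda_k(A)=[a_k,a_{N-k+1}]$ for an $N\times N$ Hermitian matrix with eigenvalues $a_1\le\dots\le a_N$. In particular, this set is non-empty when $N\ge 2k-1$.

Both statements have since been extended. For an arbitrary matrix, Woerdeman [2] proved that $\Lambda_k$ is convex, and Li and Sze [3] identified it as an intersection of half-planes. Operators in $B(H)$ are treated in [4]. For $m$ Hermitian matrices, Knill, Laflamme and Viola [5] and Li and Poon [6] obtained non-emptiness for $N$ of order $m^2k$. Weaver [7] conjectured that $N>(m+1)(k-1)$ suffices. Zhang [8] has reached $N\ge(m+1)k-1$ (as reported in [9]), and Liu [9] has settled $k=2$.

Less is known in II₁ factors. Dykema and Skoufranis [10] studied $C$-numerical ranges there, and Popa's local quantization (see [11, §1.4]) gives approximately scalar compressions. The closest result is that of Wen, Fang and Yao [12]: finitely many operators compress exactly to their traces on each member of some finite partition of unity. It gives no lower bound on the size of the projections.

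We prove the continuous forms of the Li–Sze theorem and of Weaver's conjecture, with exact equalities and optimal constants. Only attainment at the critical trace is left open. These results do not follow from the matrix theorems by passing to a limit. Not every factor can be approximated by matrices [13], and even when it can, a limit yields a projection only in an ultrapower of $\mathcal M$. The arguments of [8, 9] minimize over a compact set, which is not available here.

The theorems are stated in §2, and §3 develops tools from free probability. We treat a single operator in §4 and tuples in §5. An application to quantum error correction is given in §6.

## 2. Compression-Values

Matrices over $\mathcal M$ carry the unnormalized trace, also written $\tau$. We write $\operatorname{rk}X$ for the trace of the range projection of $X$, and $\ker X$ for its kernel projection. For self-adjoint $B$, let $n_+(B)$ and $n_-(B)$ be the traces of the spectral projections for $(0,\infty)$ and $(-\infty,0)$.

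We use freely the usual dimension counts: rank–nullity, $\tau(P\wedge Q)\ge\tau(P)+\tau(Q)-\tau(1)$, $n_-(X^*BX)\le n_-(B)$, and $n_-(B+C)\le n_-(B)+n_-(C)$. The functions $\operatorname{rk}$ and $n_\pm$ are lower semicontinuous in norm. If $X=(X_k)$ lies in the ultrapower $\mathcal M^\omega$, then $\operatorname{rk}X\le\lim_\omega\operatorname{rk}X_k$.

For a projection $L$, put
$$
\nu_L(B)=\tau(L)-n_-(LBL),\qquad \nu=\nu_1 .
$$
This is the largest trace of a projection $Q\le L$ with $QBQ\ge0$. The theorem of [1] takes the following form.

**Proposition 2.1.** *If $A=A^*$, then $\Lambda_t(A)=\{\lambda\in\mathbb R:\ \nu(A-\lambda)\ge t,\ \nu(\lambda-A)\ge t\}$.*

**Proof.** The conditions are clearly necessary. For the converse, put $B=A-\lambda=B_+-B_-$ and assume, by symmetry, that $n_+(B)\le n_-(B)$. Let $u$ be a partial isometry from the support of $B_+$ into that of $B_-$. Then $P=\ker(uB_+^{1/2}-B_-^{1/2})$ has trace at least $1-n_-(B)\ge t$, and $PBP=0$. Pass to a subprojection of trace $t$. ∎

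For $A\in M_N(\mathbb C)\subset\mathcal M$ and $t=k/N$, this is the interval $[a_k,a_{N-k+1}]$. We now remove the assumption of self-adjointness.

**Theorem 2.2.** *For every $T\in\mathcal M$ and $\lambda\in\mathbb C$,*
$$
\sup\{\tau(P):PTP=\lambda P\}=\inf_{\varphi\in\mathbb R}\ \nu\big(\operatorname{Re}e^{i\varphi}(T-\lambda)\big).
$$
*Hence $\bigcap_{s<t}\Lambda_s(T)$ is the compact convex set $\bigcap_\varphi\{\lambda:\operatorname{Re}e^{i\varphi}\lambda\in\Lambda_t(\operatorname{Re}e^{i\varphi}T)\}$.*

Our main result concerns tuples, for which repeated use of Proposition 2.1 gives only the trace $2^{-m}$.

**Theorem 2.3.** *Let $A_1,\dots,A_m\in\mathcal M$ be self-adjoint. Then $\Lambda_t(A_1,\dots,A_m)$ is non-empty for every $t<1/(m+1)$.*

**Remark 2.4.** The constant is optimal in every II₁ factor, by the example of [7]. Let $E_0,\dots,E_m$ be projections of trace $1/(m+1)$ with sum $1$. If $P\neq0$ compresses $E_1,\dots,E_m$ to scalars, then $PE_jP=\lambda_jP$ with $\lambda_j>0$ for some $j\ge0$. So $\tau(P)\le\operatorname{rk}E_j=1/(m+1)$.

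**Problem 2.5.** Is the supremum in Theorem 2.2 attained? Does Theorem 2.3 hold at $t=1/(m+1)$?

The first question contains an invariant subspace problem. If $A$ is invertible, $\tau(P)=1/2$ and $PAP=PBP=0$, then the range of $P$ is invariant under $A^{-1}B$.

## 3. Free Compressions

Let $A_1,\dots,A_d$ be self-adjoint and let $q$ be a projection. For $x\in\mathcal Mq$, form the row $R(x)=[A_1x,\dots,A_dx]$. Call $x$ *regular* if $R(x)$ is bounded below, that is, if $G=R(x)^*R(x)$ is invertible in $M_d(q\mathcal Mq)$. In that case put
$$
[W_1,\dots,W_d]=R(x)G^{-1},\qquad L(x)=1-\sum_iW_ix^*A_i. \tag{1}
$$
Then $x^*A_iW_j=\delta_{ij}q$, and $L(x)$ is the projection onto the orthogonal complement of the range of $R(x)$. It has trace $1-d\tau(q)$ and is norm continuous in $x$. As in [5], we enlarge compressions by working under $L(x)$. By block triangularity,

> **(R)** if $x\in\mathcal Mq$ is regular, $y\in\mathcal Me$ with $e\perp q$, and $L(x)R(y)$ is bounded below, then $x+y$ is regular.

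**Lemma 3.1.** *Let $x$ be regular. There is $\varepsilon_0>0$, depending only on $d$ and on bounds for $\|A_i\|,\|x\|,\|G^{-1}\|$, with the following property. If $h\in\mathcal Mq$ and $E_i=E_i^*\in q\mathcal Mq$ have norms at most $\varepsilon_0$, then there are small self-adjoint $M_j\in q\mathcal Mq$ such that $y=x+h+\sum_jW_jM_j$ is regular and*
$$
y^*A_iy=x^*A_ix+E_i\quad\forall i .
$$
*The element $y$ depends continuously on the data, and $\|y-x\|=O(\|h\|+\max\|E_i\|)$.*

**Proof.** With $u=h+\sum W_jM_j$, the equations read
$$
2M_i=E_i-x^*A_ih-h^*A_ix-u^*A_iu .
$$
The right side defines a contraction on a small ball of self-adjoint tuples $(M_j)$. Regularity is an open condition. ∎

This proof works in any Banach $*$-algebra.

Let $\mathcal B\subset\mathcal M$ be a countably generated von Neumann subalgebra. By Popa's theorem [11, Theorem 0.1], every countably generated subalgebra of $\mathcal M^\omega$ is free from some diffuse abelian subalgebra of $\mathcal M^\omega$. Applying this twice, we obtain a circular element $c=(c_k)\in\mathcal M^\omega$ that is free from $\mathcal B$, with $\|c_k\|\le2$. The algebra $\mathcal N=W^*(\mathcal B,c)\cong\mathcal B*L(\mathbb F_2)$ is a factor.

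The standard representation of $\mathcal N$ is on the Fock space
$$
\bigoplus_{n\ge0}L^2\mathcal B\otimes(\mathbb C^2\otimes L^2\mathcal B)^{\otimes n},
$$
with trace vector $\Omega=\hat1$ and $\mathcal B$ acting on the first leg [14]. Here $c=\ell_1+\ell_2^*$, where $\ell_j\xi=\hat1\otimes e_j\otimes\xi$. We have $\ell_i^*z\ell_j=\delta_{ij}\tau(z)$ for $z\in\mathcal B$.

**Lemma 3.2.** *For each $C\ge1$ there is $\varepsilon_1=\varepsilon_1(C,d)>0$ with the following property. Let $A_i=A_i^*$ and $\rho\ge0$ in $\mathcal M$, and $\lambda_i\in\mathbb R$, depend continuously on a point of a compact metric space. Suppose that*
$$
\|A_i\|,\|\rho\|\le C,\qquad \big(\tau(\rho A_iA_j)\big)_{ij}\ge C^{-1},\qquad|\tau(\rho A_i)-\lambda_i|\le\varepsilon_1 .
$$
*If $e$ is a projection with $0<\tau(e)\le\varepsilon_1$, then there is a continuous family of regular $v\in\mathcal Me$ with $v^*A_iv=\lambda_ie$ for all $i$.*

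**Proof.** Let $\mathcal Z$ be the compact set of all the elements $\rho^{1/2}A_i\rho^{1/2}$ and $\rho^{1/2}A_iA_j\rho^{1/2}$. Take a projection $f$ of trace $2\tau(e)$, and let $\mathcal B$ contain $\mathcal Z$ and $f$. We have
$$
c^*zc=\tau(z)+\ell_1^*z\ell_2^*+\ell_2z\ell_1+\ell_2z\ell_2^*,\qquad\|f\ell_2\|=\tau(f)^{1/2}.
$$
Hence $\|fc^*zcf-\tau(z)f\|\le3C^3\tau(f)^{1/2}$ on $\mathcal Z$.

For each $z$, the spectral projection of $|fc_k^*zc_kf-\tau(z)f|$ above $4C^3\tau(f)^{1/2}$ therefore has trace tending to $0$ along $\omega$. So for a suitable $k$, some $f'\le f$ of trace $\tau(e)$ is orthogonal to these projections for all $z$ in a fine finite net of $\mathcal Z$. Let $u$ be $c_k$ times a partial isometry from $e$ to $f'$. Then $\|u\|\le2$ and
$$
\|u^*zu-\tau(z)e\|\le6C^3\tau(e)^{1/2}\qquad\forall z\in\mathcal Z .
$$
For small $\varepsilon_1$, the element $x=\rho^{1/2}u$ has $G\ge1/(2C)$ and $x^*A_ix$ close to $\lambda_ie$. Apply Lemma 3.1. ∎

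By a *power series* we mean an element of the Banach $*$-algebra of sums of monomials $b_0\zeta_1b_1\cdots\zeta_nb_n$, with $b_j\in\mathcal B$, $\zeta_j\in\{\zeta,\zeta^*\}$ and $\sum3^n\|b_0\|\cdots\|b_n\|<\infty$. Write $\dot F$ for the derivative of $F(c+rh)$ at $r=0$, where $r$ is real. The next lemma is the device used in [15, 16] to rule out atoms.

**Lemma 3.3.** *Let $F$ be a matrix of power series, and let $P,Q$ be matrices over $\mathcal N$ with $PF(c)=0$ and $F(c)Q=0$. Then $P\dot FQ=0$ for every $h\in\mathcal N$.*

**Proof.** Let $D$ be the adjoint of $\xi\mapsto\xi\otimes e_1\otimes\hat1$. It commutes with $\mathcal B$ and $c^*$, and $[D,c]=P_\Omega$ is the projection onto $\mathbb C\Omega$. The hypothesis gives $P[D,F(c)]Q=0$.

Each entry of this identity has the form $\sum u_kP_\Omega v_k=0$, where $\sum\|u_k\|\|v_k\|<\infty$ and $\sum u_khv_k$ is the corresponding entry of the part of $P\dot FQ$ that is linear in $h$. Compose with left multiplication by $y\in\mathcal N$ and right multiplication by $h$, and take the operator trace. This gives $\tau(y\sum u_khv_k)=0$ for all $y$, so the linear part vanishes. The conjugate-linear part is treated in the same way, with $e_2$ in place of $e_1$. ∎

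We also need a classical property of factors:

> **(F)** if $\sum Y_ihZ_i=0$ for all $h\in\mathcal N$, and one of the finite families $(Y_i)$, $(Z_i)$ is linearly independent over $\mathbb C$, then the other is zero.

Indeed, averaging $\sum Y_iuZ_izu^*=0$ over unitaries $u$ gives $\sum Y_i\tau(Z_iz)=0$ for all $z\in\mathcal N$.

## 4. The Pencil Construction

We begin with a crude existence result. The trace need not be normalized here.

**Lemma 4.1.** *Let $\mathcal S$ be a real space of self-adjoint elements of dimension at most $\sigma$, with $\nu(B)\ge\gamma>0$ for all $B\in\mathcal S$. Then $P\mathcal SP=0$ for some projection $P$ with $\tau(P)\ge\gamma/(\sigma+1)$.*

**Proof.** We first find a non-zero $P$, by induction on $\dim\mathcal S$. The case $\mathcal S=0$ is trivial.

Suppose that $\mathcal S$ contains a non-zero $C\le0$, and put $K=\ker C$. As $r\downarrow0$, the conjugate of $rB+C$ by $r^{-1/2}K+(1-K)$ tends to $KBK+C$. So $\nu_K(B)=\nu(KBK+C)\ge\gamma$ for all $B\in\mathcal S$, and induction applies to $K\mathcal SK$.

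If there is no such $C$, the functionals $\tau(\rho\,\cdot)$ with $\rho$ positive and invertible form a convex cone in $\mathcal S^*$ that lies in no closed half-space. Hence one of them is zero. Lemma 3.2 gives $v\neq0$ with $v^*\mathcal Sv=0$, and we take its range projection.

Now let $P$ be maximal with $P\mathcal SP=0$, and let $L$ project onto the complement of the ranges of $P$ and $\mathcal SP$. Then $\nu_L(B)\ge\gamma-(\sigma+1)\tau(P)$ on $\mathcal S$. If this bound were positive, the first step, applied under $L$, would enlarge $P$. ∎

Write $T-\lambda=A+iB$ with $A,B$ self-adjoint, and put $H(z)=A+zB$. Identify a matrix $V$ over $\mathcal M$ having rows $V_0,\dots,V_{n-1}$ with the polynomial $V(z)=\sum V_jz^j$. Call $V$ *null* if $V(z)^*H(z)V(z)=0$ for all real $z$. Let $w(n)$ be the supremum of the ranks of null matrices with $n$ rows. Then $w(1)$ is the left side in Theorem 2.2.

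The following is an operator version of the Amer–Brumer theorem. Its proof adapts the reflection argument used over fields (see [17]).

**Lemma 4.2.** $w(n)\le n\,w(1)$.

**Proof.** Let $n\ge2$ and $\varepsilon>0$. Among null matrices with $n$ rows and a given rank, choose $V$ so that the rank of $X=V_{n-1}$ is within $\varepsilon$ of its infimum. Put $\alpha=X^*AX$ and $\beta=V_{n-2}^*BX$. The top two coefficients of $V^*HV$ give
$$
X^*BX=0,\qquad\alpha=-\beta-\beta^* .
$$
Thus $X^*H(z)V(z)$ has degree less than $n$, and its coefficient of $z^{n-1}$ is $-\beta$.

Let $E$ be a spectral projection of $\alpha$ for $[\gamma,\infty)$ or $(-\infty,-\gamma]$, with $\gamma>0$. Then $E\beta E$ has an inverse $C$ in the corner of $E$, and $C+C^*+C^*\alpha C=0$. It follows that $\Sigma(z)=1+XCX^*H(z)$ satisfies $\Sigma^*H\Sigma=H$ and has left inverse $1+XC^*X^*H(z)$.

So $\Sigma V$ is null, has degree less than $n$, and has the same rank as $V$. Its last row $X-XC\beta$ vanishes on the orthogonal projections $E$ and $\ker X$. By the choice of $V$, we get $\tau(E)\le\varepsilon$. Therefore $\operatorname{rk}\alpha\le2\varepsilon$.

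The row $X\ker\alpha$ is null, so $\operatorname{rk}X\le w(1)+2\varepsilon$. The matrix $V\ker X$ is null with last row zero. Hence $\operatorname{rk}V\le w(n-1)+w(1)+2\varepsilon$, and the lemma follows. ∎

**Proof of Theorem 2.2.** Let $\kappa$ be the right side. Clearly $w(1)\le\kappa$. If the inequality is strict, fix $n$ with
$$
\gamma=n\kappa-(n+1)w(1)>0 .
$$
For a real functional $\mu$ on polynomials of degree less than $2n$, define
$$
H_\mu=\big(\mu(z^{j+l})A+\mu(z^{j+l+1})B\big)_{0\le j,l<n}\in M_n(\mathcal M).
$$
A matrix $V$ with $n$ rows is null exactly when $V^*H_\mu V=0$ for all $\mu$.

Call $\mu$ generic if its Hankel matrix $(\mu(z^{j+l}))$ is invertible and its orthogonal polynomial of degree $n$ has simple roots $z_1,\dots,z_n$. Such functionals are dense, and each is a linear combination of the evaluations at the $z_j$.

*Step 1: $\nu(H_\mu)\ge n\kappa$ for generic $\mu$.* For real $x$ we have $n_\pm(H(x))\le1-\kappa$, so $\ker H(x)$ has trace at least $2\kappa-1$. The same bound holds at every complex point $z_0$. To see this, consider polynomials $v$ of degree less than $N$, with coefficients in $L^2\mathcal M$, such that $H(z)v(z)$ vanishes at $N$ fixed real points and has no term in $z^N$. They form a space of dimension at least $N(2\kappa-1)-1$, and they satisfy $Hv\equiv0$. Filtering this space by the order of vanishing at $z_0$ bounds its dimension by $N\tau(\ker H(z_0))$. Now let $N\to\infty$.

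Evaluation at the $z_j$ makes $H_\mu$ congruent to a direct sum. A real root contributes a real multiple of $H(z_j)$, which has $n_-\le1-\kappa$. A conjugate pair contributes $\left(\begin{smallmatrix}0&X^*\\X&0\end{smallmatrix}\right)$, where $X$ is a multiple of $H(z_j)$. This block has $n_-=\operatorname{rk}X\le2(1-\kappa)$. Step 1 follows.

*Step 2: reduction by a given solution.* Let $Z$ be a projection with $ZAZ=ZBZ=0$, and put $\hat Z=Z\otimes1_n$. Let $K$ project onto the polynomials $v$ of degree less than $n$ with $ZH(z)v(z)\equiv0$. Then $\hat Z\le K$ and $\hat ZH_\mu K=0$. We claim that $L=K-\hat Z$ satisfies $\nu_L(H_\mu)\ge\gamma$ for all $\mu$. By semicontinuity we may take $\mu$ generic.

Choose a projection $Q$ with $QH_\mu Q\ge0$ and $\tau(Q)\ge n\kappa$, and put $Q_0=Q\wedge\hat Z$. Since $Q_0H_\mu Q_0=0$, positivity gives $Q_0H_\mu Q=0$. So $\hat ZH_\mu Q$ has rank at most $n\tau(Z)-\tau(Q_0)$.

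If $\hat ZH_\mu v=0$ and $ZBv_{n-1}=0$, then $ZH(z)v(z)\equiv0$, because the Hankel matrix is invertible. Hence
$$
\tau(Q\wedge K)\ge n\kappa-(n+1)\tau(Z)+\tau(Q_0)\ge\gamma+\tau(Q_0).
$$
The range of $L(Q\wedge K)$ thus has dimension at least $\gamma$, and $H_\mu$ is non-negative on it. This proves the claim.

*Step 3: conclusion.* By Lemma 4.1, some projection $Y\le L$ with $\tau(Y)\ge\gamma/(2n+1)$ has $YH_\mu Y=0$ for all $\mu$. Then $\hat Z+Y$ is null, and Lemma 4.2 gives
$$
n\,w(1)\ge n\tau(Z)+\gamma/(2n+1).
$$
This is false when $\tau(Z)$ is close to $w(1)$. So $w(1)=\kappa$. The second assertion of the theorem follows from Proposition 2.1. ∎

## 5. Joint Higher-Rank Projections

We prove Theorem 2.3 in the following form, by induction on $d$:

> If $\mathcal S\ni1$ is a $d$-dimensional real space of self-adjoint elements and $0<t<1/d$, then $P\mathcal SP=\mathbb RP$ for some projection $P$ of trace $t$.

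The plan is to show that the regular elements giving block-scalar compressions form a weakly contractible space. A Borsuk–Ulam theorem then makes all the blocks equal.

Suppose that some subspace $\mathcal S'\subset\mathcal S$ of dimension $\sigma\ge1$ and some projection $K$ satisfy $K\mathcal S'K=0$ and $\tau(K)>1-\sigma/d$. Then $1\le\dim K\mathcal SK\le d-\sigma$ and $\tau(K)/(d-\sigma)>1/d$. Induction in $K\mathcal MK$ finishes the proof. So we may assume that
$$
K\mathcal S'K=0\quad\Longrightarrow\quad\tau(K)\le1-\tfrac1d\dim\mathcal S'. \tag{2}
$$

Fix an inner product on $\mathcal S$. From now on $A_1,\dots,A_d$ denotes an orthonormal basis of $\mathcal S$; regularity and $L(x)$ do not depend on its choice. Put
$$
\delta=1/d-t,\qquad\eta=2^{-d}\delta .
$$
For $\mathcal S'\neq0$, let $L_{\mathcal S'}(x)$ be the projection (1) formed from a basis of $\mathcal S'$. Let $r(\mathcal S',L)$ be the rank of the column with entries $LBL$, where $B$ runs through such a basis. If $x\in\mathcal Mq$ is regular and $\tau(q)\le t$, then (2), applied to the part of the kernel of this column under $L_{\mathcal S'}(x)$, gives
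$$
r(\mathcal S',L_{\mathcal S'}(x))\ge\delta\dim\mathcal S'\ge\delta. \tag{3}
$$

Call a regular $x$ *thick* if $\operatorname{rk}L(x)BL(x)>\eta$ for all non-zero $B\in\mathcal S$. The key step is that whole families can be made thick.

**Lemma 5.1.** *Let $\Theta$ be a compact metric space and $\tau(q)\le t$. Let $x:\Theta\to\mathcal Mq$ be a continuous family of regular elements. Let $\chi:\Theta\to[0,1]$ be continuous, with $x(\theta)$ thick whenever $\chi(\theta)=0$. Then $x$ is homotopic to a thick family through regular families. The homotopy fixes every $x^*Bx$ with $B\in\mathcal S$, and is constant where $\chi=0$.*

**Proof.** Let $\mathcal B$ contain $\mathcal S$, $q$ and $x(\Theta)$. Apply Lemma 3.1 in the algebra of power series, with $E_i=0$ and $h=\varepsilon\chi(\theta)\zeta q$. For small $\varepsilon>0$ we get series
$$
y_\theta=x(\theta)+\varepsilon\chi(\theta)\zeta q+\sum_jW_j(x(\theta))M_j(\zeta),
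$$
continuous in $\theta$, with $y_\theta^*By_\theta=x(\theta)^*Bx(\theta)$ for $B\in\mathcal S$. By Neumann expansion, the projections $L_{\mathcal S'}(y_\theta)$ are also power series. By (3), lower semicontinuity and compactness, we can fix $\varepsilon$ so small that
$$
r\big(\mathcal S',L_{\mathcal S'}(y_\theta(c))\big)>\delta/2\qquad\forall\theta,\ \forall\mathcal S'\neq0. \tag{4}
$$

We claim that $y=y_\theta(c)\in\mathcal N$ is thick for every $\theta$. Suppose not. Then $\chi(\theta)>0$. Write $L=L(y)$ and $W_i=W_i(y)$.

*Step 1: choice of a subspace.* Let $\mathcal S'\ne0$ have maximal dimension $\sigma$ subject to $r(\mathcal S',L)\le2^{\sigma-1}\eta$. Choose the basis so that $A_1,\dots,A_\sigma$ span $\mathcal S'$, and let $Z\le L$ be the largest projection with $L\mathcal S'Z=0$. Then $\tau(L-Z)=r(\mathcal S',L)\le\delta/2$.

The operators $LA_iZ$ with $i>\sigma$ are linearly independent over $\mathbb C$. Indeed, suppose that $LCZ=0$ for a non-zero complex combination $C$ of these $A_i$. Then $\operatorname{rk}LC^*L=\operatorname{rk}LCL\le\tau(L-Z)$. Adjoining $\operatorname{Re}C$ and $\operatorname{Im}C$ to $\mathcal S'$ would at most double $r(\mathcal S',L)$, contrary to maximality.

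Put $L'=L_{\mathcal S'}(y)\ge L$. Multiplying (1) on the right by $L'$ gives
$$
L'=L+\sum_{i>\sigma}W_iy^*A_iL'. \tag{5}
$$

*Step 2: derivatives.* For $h\in\mathcal N$ put $H=Lhq$, and differentiate at $c$ in the direction $H/(\varepsilon\chi(\theta))$. We have $y^*A_iH=0$, and $y^*A_iW_j(x(\theta))$ is close to $\delta_{ij}q$. So differentiating the constants $y^*A_iy$ forces $\dot M_j=0$. Thus $\dot y=H$, and
$$
\dot L=-\sum_{i\le d}\big(LA_iHW_i^*+W_iH^*A_iL\big). \tag{6}
$$
The same formula holds for $\dot L'$, with $L'$ in place of $L$, the sum over $i\le\sigma$, and the $W_i$ formed from $\mathcal S'$. Replacing $h$ by $ih$ lets us separate linear and conjugate-linear terms.

*Step 3: $L'\mathcal S'Z=0$.* Let $B\in\mathcal S'$. Since $Z$ annihilates $LBL$ on both sides, Lemma 3.3 gives $Z\dot LBZ+ZB\dot LZ=0$. As $ZW_i=0$, the part linear in $h$ is, up to sign,
$$
\sum_{i>\sigma}(ZA_iL)\,h\,(W_i^*BZ)=0 .
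$$
By (F) and Step 1, $W_i^*BZ=0$ for $i>\sigma$. The adjoint of (5) now gives $L'BZ=0$.

*Step 4: the contradiction.* Let $F$ be the column $(L'A_jL)_{j\le\sigma}$. By Step 3, $FZ=0$, so $\operatorname{rk}F\le\tau(L-Z)\le\delta/2$. Let $P$ project onto the complement of the range of $F$. Lemma 3.3 gives
$$
P\,\big(\dot L'A_jZ+L'A_j\dot LZ\big)_{j\le\sigma}=0 .
$$
The terms $\dot L'A_jZ$ are linear in $h$, because $L'A_jZ=0$. The other terms are conjugate-linear, because $W_i^*Z=0$. Hence
$$
\sum_{i>\sigma}P\,(L'A_jW_i)_{j\le\sigma}\;h^*\,(LA_iZ)=0 .
$$
By (F), $P(L'A_jW_i)_{j\le\sigma}=0$ for $i>\sigma$. Together with $PF=0$ and (5), this yields $P(L'A_jL')_{j\le\sigma}=0$. So $r(\mathcal S',L')\le\operatorname{rk}F\le\delta/2$, contradicting (4). The claim is proved.

*Step 5: return to $\mathcal M$.* For some $k$, all the elements $y_\theta(c_k)\in\mathcal M$ are thick. Otherwise, for each $k$ choose $\theta_k$ and a unit vector $B_k\in\mathcal S$ that witness failure, and let $\theta$ and $B$ be their limits along $\omega$. The corresponding compressions represent $L(y_\theta(c))BL(y_\theta(c))$ in $\mathcal M^\omega$. This operator then has rank at most $\eta$, contrary to the claim. The required homotopy is $y_\theta(rc_k)$, $0\le r\le1$. ∎

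Next we show that thickness leaves room for a new block. Its size is independent of the family.

**Lemma 5.2.** *Let $B\mapsto B_\theta$ be a continuous family, over a compact metric space, of linear maps from $\mathcal S$ to the self-adjoint part of $\mathcal M$. Suppose that $\operatorname{rk}B_\theta>\eta$ whenever $B\neq0$. Let $e$ be a projection with $0<\tau(e)\le\eta/(2d(d+1))$. Then there is a continuous family $v(\theta)\in\mathcal Me$, regular for the operators $(A_i)_\theta$, with $v^*B_\theta v\in\mathbb Re$ for all $B\in\mathcal S$.*

**Proof.** Put $\eta'=\eta/(d+1)$. For fixed $\theta$, the compact set of unit vectors $B$ with $n_-(B_\theta)\le\eta'$ does not have $0$ in its convex hull. Otherwise Carathéodory's theorem would give such a $B$ with $n_+(B_\theta)\le d\eta'$, and hence $\operatorname{rk}B_\theta\le\eta$. So some linear functional is positive on this set, and also on the corresponding sets for nearby $\theta$.

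A partition of unity and compactness now give continuous functionals $\lambda_\theta$ and a constant $\gamma>0$ such that, for all $\theta$ and all unit $B$,
$$
\lambda_\theta(B)>\gamma\qquad\text{or}\qquad n_-(B_\theta+\gamma)>\eta'. \tag{7}
$$

Let $L_\theta$ be any continuous family of projections with $\tau(1-L_\theta)\le\eta'/2$, and put $\tilde B=L_\theta B_\theta L_\theta$. In the second case of (7), $\tau(\tilde B_-)\ge\gamma\eta'/2$. That case holds for $B$ or for $-B$, so $\|\tilde B\|_2\ge\gamma\eta'/2$ for all unit $B$.

By (7), there are also constants $0<\gamma_1<\gamma_2$, independent of $\theta$ and $L_\theta$, such that for all unit $B$
$$
\min_{\gamma_1\le\rho\le\gamma_2}\tau(\rho\tilde B)=\gamma_1\tau(\tilde B_+)-\gamma_2\tau(\tilde B_-)\le\lambda_\theta(B).
$$
By separation, for each $\theta$ some $\rho$ with $\gamma_1\le\rho\le\gamma_2$ satisfies $\tau(\rho\tilde B)=\lambda_\theta(B)$ for all $B$. A partition of unity gives a continuous $\rho_\theta$ that satisfies these equations to any prescribed accuracy.

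Lemma 3.2 therefore applies to the $\tilde A_i$, with a constant $C$ independent of the family $L_\theta$. For every projection $e'$ with $0<\tau(e')\le\varepsilon_1(C,d)$, we obtain a continuous $v'\in\mathcal Me'$, regular for the $\tilde A_i$, with $v'^*\tilde Bv'=\lambda_\theta(B)e'$. We may replace $v'$ by $L_\theta v'$.

Split $e$ into finitely many such projections and treat them in turn. At each stage take $L_\theta=L(v)$, formed from the $(A_i)_\theta$, where $v$ is the sum of the pieces already constructed. This is allowed because $d\tau(e)\le\eta'/2$. By (R), $v+v'$ is regular, and $v^*B_\theta v'=0$. At the end, $v^*B_\theta v=\lambda_\theta(B)e$. ∎

Choose a prime $p$ with $t/p\le\eta/(2d(d+1))$, and orthogonal projections $q_1,\dots,q_p$ of trace $t/p$. For $0\le n\le p$, let $\mathcal Y_n$ be the space, in the norm topology, of regular $x\in\mathcal M(q_1+\dots+q_n)$ such that
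$$
x^*Bx=\sum_{j\le n}\phi_j(B)\,q_j\qquad\forall B\in\mathcal S,
$$
for some functionals $\phi_j\in\mathcal S^*$ depending on $x$.

**Proposition 5.3.** *Every continuous map from a sphere $S^{r-1}$ to $\mathcal Y_n$ extends to the ball $\mathbb D^r$. This includes $r=0$, so $\mathcal Y_n$ is non-empty.*

**Proof.** The space $\mathcal Y_0$ is a point. Assume the result for some $n<p$, and let $z:S^{r-1}\to\mathcal Y_{n+1}$ be continuous. After a homotopy, $z$ is thick by Lemma 5.1.

Write $z=x+y$ with $y=zq_{n+1}$. Then $x$ takes values in $\mathcal Y_n$, and it is thick because $L(x)\ge L(z)$. Extend $x$ to $\mathbb D^r$. By Lemma 5.1 with $\chi=1-|\theta|$, we may take the extension to be thick. Define
$$
g(\theta)=L(x(\theta))\,\Big[(1-|\theta|)1+|\theta|\,L\big(z(\theta/|\theta|)\big)\Big],
$$
the bracket being $1$ at the centre. The bracket is invertible in the interior, and $g=L(z)$ on the boundary. So $B_\theta=g^*Bg$ has rank greater than $\eta$ for $B\neq0$.

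Take $v$ from Lemma 5.2 with $e=q_{n+1}$, and put $y'=gv$. Then $x^*By'=0$ and $y'^*By'\in\mathbb Rq_{n+1}$. Moreover $g^*R(y')$ is bounded below, and hence so is $L(x)R(y')$. By (R), $x+y'$ maps the ball into $\mathcal Y_{n+1}$.

On the boundary we have $y^*By'=0$ and $L(z)R(y)=0$, while $L(z)R(y')$ is bounded below. By (R) again,
$$
x+y\cos\alpha+y'\sin\alpha,\qquad0\le\alpha\le\pi/2,
$$
is a homotopy in $\mathcal Y_{n+1}$. It joins $z$ to a map that extends to the ball, so $z$ extends. ∎

The last step follows the proof of the topological Tverberg theorem by Bárány, Shlosman and Szűcs [18]. An auxiliary large prime is also used by Frick and Soberón [19].

**Proof of Theorem 2.3.** Put $q=q_1+\dots+q_p$. Choose a unitary $U$ of $q\mathcal Mq$, with $U^p=q$, that permutes the $q_j$ cyclically. Then $x\mapsto xU$ defines an action of $\mathbb Z_p$ on $\mathcal Y_p$. The map
$$
x\longmapsto\Big(\phi_j-\tfrac1p\sum_l\phi_l\Big)_{j\le p}\in\Big\{\psi\in(\mathcal S^*)^p:\sum_j\psi_j=0\Big\}
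$$
is continuous and equivariant.

If it had no zero, it would give an equivariant map from $\mathcal Y_p$ to a finite-dimensional sphere on which $\mathbb Z_p$ acts freely. Dold's theorem [20] forbids an equivariant map from an $n$-connected $\mathbb Z_p$-space to a free $\mathbb Z_p$-complex of dimension at most $n$. By Proposition 5.3, $\mathcal Y_p$ is $n$-connected for every $n$. So the map has a zero.

Thus some $x\in\mathcal Y_p$ satisfies $x^*Bx=\phi(B)q$ for all $B\in\mathcal S$. Since $x$ is regular and $1\in\mathcal S$, we have $\phi(1)>0$. Then $P=xx^*/\phi(1)$ is a projection of trace $t$ with
$$
PBP=\frac{\phi(B)}{\phi(1)}\,P\qquad\forall B\in\mathcal S. \qquad∎
$$

## 6. Concluding Remark

Consider a quantum operation with error operators $E_1,\dots,E_r\in\mathcal M$, where $\sum E_i^*E_i=1$. The Knill–Laflamme conditions for a code with projection $P$ ask that $PE_i^*E_jP\in\mathbb CP$ for all $i,j$ (see [5]). The self-adjoint elements in the span of the $E_i^*E_j$ form a real space of dimension at most $r^2$ that contains $1$. By Theorem 2.3, these conditions can be met exactly, inside $\mathcal M$, by a projection of any trace less than $r^{-2}$.

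The method depends on the continuity of dimension, through the free perturbation in Lemma 5.1 and the arbitrarily small pieces in Lemma 5.2. It does not decide Weaver's conjecture for matrices.
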